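\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\Large\bf Matter Genesis with a calculable Dark Matter mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long-lived messenger produced during leptogenesis can relate the number
densities of baryons and dark matter, but the dark matter mass is then fitted
to the data. We give a renormalizable model in which the mass is computed as
well. The dark sector is a mirror copy of the visible one, and the mirror
symmetry is broken only by the soft term that generates the Cabibbo angle.
Mirror strangeness is therefore conserved, and dark matter is the mirror
$\Xi^0$ hyperon, with mass $1.31$ GeV. The ratio $\Omega_{dm}/\Omega_b$ is
insensitive to the new masses and couplings. The five possible messengers give
values between $4.6$ and $7.0$. Those with the charges of $u_R$ and $e_R$ give
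$5.25\pm0.07$ and $5.21\pm0.14$, in agreement with observation. The dark matter
is neutral and non-dissipative, and its self-interaction is fixed by QCD.
\end{abstract}

\section{Introduction}

The densities of baryons and of cold dark matter are now both known to about
one percent. Planck finds $\Omega_bh^2=0.02237(15)$ and
$\Omega_{dm}h^2=0.1200(12)$ \cite{planck}, so that
\begin{equation}\label{ratio}
R\equiv\Omega_{dm}/\Omega_b=5.36\pm0.07 .
\end{equation}
Adding ACT and baryon acoustic oscillation data gives $0.0226(1)$ and
$0.118(1)$ \cite{act}, or $R=5.22\pm0.05$. To account for this number one needs
both a ratio of number densities and a ratio of masses.

A shared asymmetry provides the first \cite{adm}. Building on work of Kuzmin
\cite{kuzmin} and of Kitano and Low \cite{kitano}, Cosme, Lopez Honorez and
Tytgat \cite{clt} obtained it from leptogenesis in a left-right model. Their
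dark matter is a right-handed neutrino. As they emphasized, its mass of about
3 GeV is chosen to reproduce (\ref{ratio}), so that $R$ is an input.

Much later work has addressed the mass. A dark confinement scale can be tied to
that of QCD by an infrared fixed point \cite{bai}, by unification
\cite{murgui}, or by a broken mirror symmetry \cite{bgh,an,bodas,asadi}. These
models explain why $R$ is of order one, but its value depends on continuous
parameters.

A few proposals yield a number. Foot and Volkas \cite{foot} found
$R\approx5$ with an exact mirror symmetry, for suitable initial asymmetries and
a second period of inflation. Their dark matter is dissipative mirror atomic
matter, which is disfavoured as the dominant component (see \cite{asadi}).
Banerjee, Brzeminski and Hook \cite{bbh} let a light scalar relax the baryon
and axion masses, and found $R=2N/(27-3N)$ for a composite axion with gauge
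group $SU(N)$. This is $5.33$ for $N=8$ and $2.33$ for $N=7$. The vacuum
potential of the scalar is assumed to be tuned away. Bai and Chen
\cite{baryoid} obtain roughly $N-1$ by trapping baryons with $Z_N$ domain
walls.

Here we compute both the dark matter mass and $R$ from Standard Model (SM)
quantities, to about $0.2\%$ and $1$--$3\%$ respectively. There is no light
scalar, the expansion history is standard, and the dark matter does not
dissipate. We know of no earlier model with these properties together.

\section{Matter Genesis}

We keep the sequence of events of \cite{kitano,clt}. Heavy Majorana fermions
decay and store opposite amounts of $B-L$ in the SM plasma and in a messenger
$X$. Sphalerons act on the plasma alone. After they switch off, each messenger
decays into one SM fermion and one unit of dark matter.

We take that unit to be a mirror baryon. This meets a known obstacle. If the
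mirror symmetry is exact, the mass is known but mirror baryons form atoms. If
it is broken enough to make the mirror neutron stable \cite{an,bodas,asadi},
the mass depends on the unknown size of the breaking.

Our way out is to break the symmetry in the quark mixing, by an amount that has
been measured. Let $B_i$ be the baryon number of the $i$-th generation, and
consider the anomaly-free charge
\begin{equation}
F=2B_1-B_2-B_3 .
\end{equation}
In the SM it is violated only by the mixing of the first generation with the
other two. We arrange for this mixing to be absent in the mirror sector, so
that the mirror charge $F'$ is exact. Three quarks have $F'=0$ only if exactly
one belongs to the first generation. The lightest such baryon is the mirror
$\Xi^0=uss$, which is electrically neutral.

Three assumptions underlie the result.
\begin{enumerate}
\item The soft term responsible for the mixing is the only source of mirror
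symmetry breaking.
\item Inflation reheats only the visible sector and leaves no asymmetry. With
two inflatons, one-sided reheating is compatible with a symmetric Lagrangian
\cite{reheat}.
\item Two $\Xi$ hyperons interact weakly at low energy and do not bind, as
lattice QCD indicates \cite{liu}.
\end{enumerate}
As in \cite{clt}, the messenger also needs a small coupling, although its value
will drop out.

\section{The Model}

The gauge group is $G_{SM}\times G_{SM}'$. A $Z_2$ symmetry exchanges the two
sectors, and primes denote mirror fields and charges. Let $f$ be one of the
five SM multiplets $Q,u_R,d_R,\ell,e_R$, with baryon number $B_f$, lepton
number $L_f$ and hypercharge $Y_f$. Electric charge is $T_3+Y$. The visible
sector contains the SM and the following fields.
\begin{center}
\begin{tabular}{llccccc}
\hline
 & & $G_{SM}$ & $F$ & $B$ & $L$ & $B'$\\
\hline
$X$ & scalar & as $f$ & $-B_f$ & $B_f$ & $L_f$ & 1\\
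$N_{1,2}$ & Majorana & $(1,1,0)$ & 0 & 0 & 0 & 1\\
$\psi$ & Dirac & $(1,1,0)$ & 0 & 1 & 0 & 0\\
$S$ & scalar & $(3,1,-1/3)$ & $-1/3$ & $-2/3$ & 0 & 0\\
$D$ & Dirac & $(3,1,-1/3)$ & $2/3$ & $1/3$ & 0 & 0\\
\hline
\end{tabular}
\end{center}
All have $F'=L'=0$. We require the dimension-four terms to respect $Z_2$, the
charges $F,B,L$ and their mirror images. The SM quark Yukawa matrices are then
block diagonal, with the first generation on its own. Besides mass terms for
$X,\psi,S,D$ and quartic couplings, we have
\begin{align}
-\mathcal L={}& h_{ia}X\bar f_aN_i+\tfrac12M_i\overline{N_i^c}N_i
 +y_aX\bar f_a\psi'^{\,c}\nonumber\\
&+\lambda_jS\,u_{1R}d_{jR}+\bar\lambda_j\bar\psi S^\dagger d_{jR}
 +y_D\bar Q_1HD_R+(\text{mirror})+h.c.,\label{lag}
\end{align}
where $j=2,3$ and $a$ runs over the generations allowed by $F$. The other
allowed diquark couplings of $S$ conserve the same charges and do not affect
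the argument. Only $H$ and $H'$ acquire expectation values.

The masses $M_i$ break $B'$ by two units, and their images do the same for $B$.
The surviving parity $(-1)^{3B'}$ plays the role of the dark parity of
\cite{clt}. Light neutrino masses come from the usual operator $(\ell H)^2$,
generated far above the reheating temperature.

The sectors are connected by $y$ alone. Since they decouple at $y=0$, it is
technically natural for $y$ to be small, and for all other connecting operators
(kinetic mixing, scalar portals, $N$--$\psi'$ mixing) to be no larger than $y$
induces. We take this to be so.

Finally we add one soft term, without its mirror image:
\begin{equation}\label{soft}
-\mathcal L_{soft}=\tilde m_j\,\bar D_Ld_{jR}+h.c.
\end{equation}
It breaks $Z_2$ and $F$, and preserves $F'$.

\subsection{Mirror hadron masses}

Choose the doublets so that the up-type mass matrix is diagonal, and define
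$D_R$ so that there is no $\bar D_Ld_{1R}$ term. In the basis $(d_1,d_j,D)$ the
down-type mass matrix is
\begin{equation}
\mathcal M=\begin{pmatrix}m_1&0&m_D\\0&\hat m&0\\0&\tilde m^T&M_D\end{pmatrix},
\end{equation}
where $\hat m$ is a $2\times2$ block and $m_D=y_Dv/\sqrt2$. The mirror matrix
is the same with $\tilde m=0$. As in Nelson--Barr models \cite{nb}, the
determinant does not depend on $\tilde m$, so the two strong CP angles are
equal.

We take $m_D/M_D$ and $|\tilde m|/M_D$ of order $10^{-3}$ and neglect their
squares. Integrating out $D$ gives
\begin{equation}\label{light}
M_d=\begin{pmatrix}m_1&a^T\\0&\hat m\end{pmatrix},\qquad
M_d'=\begin{pmatrix}m_1&0\\0&\hat m\end{pmatrix},\qquad
a=-\frac{m_D}{M_D}\,\tilde m .
\end{equation}
Any $3\times3$ matrix can be put in the form of $M_d$ by a rotation of the
right-handed fields. We can therefore reproduce the observed masses and CKM
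matrix $V$:
\[
M_dM_d^\dagger=V\,\mathrm{diag}(m_d^2,m_s^2,m_b^2)\,V^\dagger .
\]

The mirror masses are now fixed. The $(1,1)$ element of the inverse of this
equation, the trace of its lower block, and its determinant give respectively
\begin{gather*}
\frac1{m_d'^2}=\sum_k\frac{|V_{uk}|^2}{m_k^2},\qquad
m_s'^2+m_b'^2=\sum_k\left(1-|V_{uk}|^2\right)m_k^2,\\
m_d'm_s'm_b'=m_dm_sm_b ,
\end{gather*}
with $k=d,s,b$. Up to relative corrections of order $10^{-4}$,
\begin{equation}\label{qmass}
m_d'=m_d/|V_{ud}|,\qquad m_s'=|V_{ud}|\,m_s,\qquad m_b'=m_b .
\end{equation}
The up-type masses are equal in the two sectors. All thresholds in the running
of $\alpha_s$ down to three flavours thus coincide, and so do the two QCD
scales. Mirror QCD is ordinary QCD with $m_s$ lowered, and $m_d$ raised, by
$2.6\%$.

The effect on the $\Xi^0$ follows from the Feynman--Hellmann theorem. Let
$\sigma_q=\partial m_\Xi/\partial\ln m_q$. Analyses of lattice data give
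$\sigma_s=311^{+72}_{-83}$ MeV \cite{rqcd} and $380(16)$ MeV \cite{lutz}. We
use $\sigma_s=330\pm80$ MeV and $\sigma_d\approx8$ MeV, whose error is
immaterial. With $m_{\Xi^0}=1314.9$ MeV and $\ln|V_{ud}|=-0.026$ \cite{pdg},
\begin{equation}\label{mass}
m_{\Xi'}=m_{\Xi^0}+(\sigma_s-\sigma_d)\ln|V_{ud}|=1306.5\pm2.1\ \text{MeV}.
\end{equation}

We have used $v'=v$, and must check that this survives radiative corrections.
The $Z_2$ is exact at $\tilde m=0$, and $\tilde m$ carries $F$ charge. The two
Higgs mass parameters can therefore differ only by $c|\tilde m|^2$, with no
power of the cutoff $\Lambda$. At one loop
\[
c\sim\frac{6}{16\pi^2}\left(y_D^2+y_b^2\ln\frac{\Lambda^2}{M_D^2}\right)
\lesssim10^{-3}
\]
for $M_D=10$ TeV, $y_D=0.06$ and $\Lambda$ up to the Planck mass. The first row
of (\ref{light}) gives
$|a|^2\simeq|V_{us}|^2m_s^2+|V_{ub}|^2m_b^2\simeq(12\text{ MeV})^2$ at the
scale $M_D$, so $|\tilde m|\simeq12$ GeV. Hence
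\[
|v'-v|/v=c|\tilde m|^2/m_h^2\simeq0.009\,c .
\]
Light quark masses account for a fraction $0.26$ of $m_\Xi$, and the rest
scales as $v^{2/9}$ through the heavy quark thresholds \cite{svz}. Thus
$d\ln m_\Xi/d\ln v\simeq0.43$, and (\ref{mass}) changes by a fraction
$0.004\,c$. Even $c\sim1$ would be harmless for $R$. We do not solve the
hierarchy problem, but the one tuning that sets $v$ also sets $v'$.

\subsection{Initial $B-L$ asymmetry}

The lighter Majorana fermion decays out of equilibrium into $X\bar f$ and
$\bar Xf$, as in ordinary leptogenesis \cite{fy}. If $f$ has $g_f$ gauge
components, the vertex and self-energy diagrams \cite{covi} give, for
$M_1\ll M_2$,
\[
|\epsilon|=\frac{1+g_f}{16\pi}\,
\frac{|\mathrm{Im}[(hh^\dagger)_{12}^2]|}{(hh^\dagger)_{11}}\,\frac{M_1}{M_2}.
\]
Let $n_X$ be the net density of messengers. Then
$\eta\equiv n_X/s\simeq3\times10^{-3}\kappa\epsilon$, with efficiency
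$\kappa\sim0.1$ when the $N_1$ width equals the expansion rate at $T=M_1$
\cite{bdp}.

The observed baryon density will require $\eta\simeq3\times10^{-10}$. This is
reached for $M_1=10^9$ GeV, $M_2=2\times10^{10}$ GeV, $h_2\sim0.02$ and a phase
of order one. For these values the standard rates \cite{bdp} show that washout
by $N_2$ exchange is small, and that $(\ell H)^2$ changes $B-L$ by less than
one part in $10^3$. Only the order of magnitude matters here, because $\eta$
cancels in $R$.

Total $B-L$ and hypercharge vanish. Once the $N_i$ are gone, $n_X/s$ is
conserved until $X$ decays. The SM plasma therefore carries
\begin{equation}\label{stored}
n_\Delta=-(B_f-L_f)\,n_X,\qquad n_Y=-Y_f\,n_X,\qquad \Delta\equiv B-L .
\end{equation}

\subsection{Sphaleron conversion}

Both charges in (\ref{stored}) induce baryon number \cite{ahr}. We write
\begin{equation}\label{defC}
n_B=C\,n_\Delta-C_Y\,n_Y .
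\end{equation}
Benso {\em et al} \cite{benso} have solved the transport equation through the
electroweak crossover for a neutral plasma. They find $C=0.3328(5)$, and show
that it equals the equilibrium value at $T_B\simeq138$ GeV. The relaxation rate
does not depend on which conserved charge is present, so we evaluate both
coefficients at $T_B$.

Let $x=v(T)/T$. The part of the pressure quadratic in the chemical potentials
is \cite{ks,benso}
\begin{equation}\label{press}
p=\frac{T^2}{12}\Big[\sum_rg_rW_r\mu_r^2+\mu_Y^2+11\mu_3^2
+\tfrac32x^2(\mu_Y-\mu_3)^2\Big].
\end{equation}
Here $r=Q,u,d,\ell,e$, with $g_r=6,3,3,2,1$ and
$\mu_r=\mu_BB_r+\mu_LL_r+\mu_YY_r$. For three generations of free fermions
$W_r=3$. Isospin neutrality, $\partial p/\partial\mu_3=0$, turns the last two
terms into $\delta\,\mu_Y^2$, where $\delta=33x^2/(22+3x^2)$. Sphaleron
equilibrium sets $\mu_L=-\mu_B$. In units of $T^2/6$ the densities are then
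\begin{gather*}
n_B=\chi_{BB}\mu_B+\chi_{BY}\mu_Y,\qquad
n_\Delta=\chi_{\Delta\Delta}\mu_B+\chi_{\Delta Y}\mu_Y,\\
n_Y=\chi_{\Delta Y}\mu_B+\chi_{YY}\mu_Y,
\end{gather*}
with
\begin{align*}
\chi_{BB}&=\tfrac13(2W_Q+W_u+W_d), &
\chi_{\Delta\Delta}&=\chi_{BB}+2W_\ell+W_e,\\
\chi_{BY}&=\tfrac13(W_Q+2W_u-W_d), &
\chi_{\Delta Y}&=\chi_{BY}+W_\ell+W_e,
\end{align*}
\[
\chi_{YY}=\tfrac16W_Q+\tfrac43W_u+\tfrac13W_d+\tfrac12W_\ell+W_e+1+\delta .
\]
Eliminating $\mu_B$ and $\mu_Y$ gives
\begin{equation}\label{CC}
C=\frac{\chi_{BB}\chi_{YY}-\chi_{BY}\chi_{\Delta Y}}
{\chi_{\Delta\Delta}\chi_{YY}-\chi_{\Delta Y}^2},\qquad
C_Y=\frac{\chi_{BB}\chi_{\Delta Y}-\chi_{BY}\chi_{\Delta\Delta}}
{\chi_{\Delta\Delta}\chi_{YY}-\chi_{\Delta Y}^2}.
\end{equation}

For free fermions, $C=(28+4\delta)/(79+13\delta)$ and $C_Y=6/(79+13\delta)$.
The first interpolates between the familiar $28/79$ and $12/37$. The messenger
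of \cite{clt} has $n_Y=n_\Delta/2$, and at $\delta=0$ we recover their
coefficient $C-C_Y/2=25/79$.

At the percent level interactions matter \cite{bs,benso}. To first order, an
asymptotic thermal mass $m$ multiplies the $\mu^2$ term of a fermion by
$1-3m^2/(2\pi^2T^2)$. Gauge interactions give
$m^2=\pi T^2\sum_A\alpha_AC_A(r)$, where $C_A(r)$ are the Casimirs ($Y_r^2$ for
hypercharge). The top Yukawa coupling adds $y_t^2T^2(1+2x^2)/4$ for $t_R$, and
half as much on average for $Q_3$. Therefore
\begin{equation}
W_r=3-\frac{9}{2\pi}\sum_A\alpha_AC_A(r)-t_r,\qquad
t_u=2t_Q=\frac{3y_t^2}{8\pi^2}(1+2x^2),
\end{equation}
and $t_r=0$ otherwise.

At the scale $2\pi T_B$ we take $\alpha_s=0.090$, $\alpha_2=0.033$,
$\alpha_Y=0.0104$ and $y_t^2=0.75$. The fit $x\simeq0.23\sqrt{162-T/\text{GeV}}$
to lattice data \cite{kl} gives $x^2\simeq1.25$, so $\delta=1.60$. We obtain
\begin{align*}
(W_Q,W_u,W_d,W_\ell,W_e)&=(2.742,\ 2.722,\ 2.826,\ 2.961,\ 2.985),\\
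(\chi_{BB},\chi_{BY},\chi_{\Delta\Delta},\chi_{\Delta Y},\chi_{YY})
&=(3.678,\ 1.787,\ 12.584,\ 7.732,\ 12.096),
\end{align*}
and
\begin{equation}\label{Cnum}
C=0.3318,\qquad C_Y=0.0644 .
\end{equation}
Our $C$ agrees with the more complete calculation of \cite{benso} to $0.3\%$.

We have omitted higher orders, as well as corrections to the bosonic and
$\mu_3$-dependent terms of (\ref{press}). We estimate their effect from three
variations, taken in both directions and combined in quadrature. The last one
also covers an error of $0.15$ on $x$.
\begin{center}
\begin{tabular}{lcc}
\hline
variation & change in $C$ & change in $C_Y$\\
\hline
QCD correction reduced by half & $+0.0064$ & $+0.0001$\\
top correction increased by half & $-0.0006$ & $+0.0023$\\
$\chi_{YY}$ increased by $0.5$ (linearized) & $-0.0027$ & $-0.0044$\\
\hline
\end{tabular}
\end{center}

\subsection{Decay of messengers into $\Xi'$}

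After sphaleron freeze-out the messengers decay:
\[
X\to f+\psi',\qquad \psi'\to q'q'q' ,
\]
the second step through $S'$ exchange. Each net messenger adds $B_f$ to the
visible baryon number. From (\ref{stored}) and (\ref{defC}),
\begin{equation}\label{bf}
n_B^{fin}=b_f\,n_X,\qquad b_f=B_f-C\,(B_f-L_f)+C_YY_f .
\end{equation}
The mirror sector receives $n_{B'}=n_X$, with zero net $F'$, $L'$ and mirror
electric charge. This holds however the mirror quarks hadronize. The mirror
temperature is far too low for mirror sphalerons to act.

We now determine which hadrons end up carrying $B'$. Mirror $c$, $b$ and $t$
quarks decay weakly, since $\hat m$ still mixes the last two generations. For
the remaining hadrons define
\[
E_h=m_h-m_{\Xi^0}B'_h+(280\text{ MeV})\,F'_h .
\]
With ordinary masses, from which the mirror ones differ by less than 15 MeV,
the values are
\begin{center}
\begin{tabular}{lccccccccc}
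\hline
$h$ & $p$ & $\Lambda$ & $\Sigma$ & $\Xi^0$ & $\Xi^-$ & $\Omega$ & $K$ &
$\bar K$ & $\pi$\\
\hline
$F'_h$ & 2 & 1 & 1 & 0 & 0 & $-1$ & 1 & $-1$ & 0\\
$E_h$ (MeV) & 183 & 81 & 155 & 0 & 7 & 78 & 774 & 214 & 135\\
\hline
\end{tabular}
\end{center}
Heavier isospin partners, excited states and antibaryons also have $E_h>0$. Any
collection of hadrons with total $F'=0$ has mass
\begin{equation}\label{bound}
\sum m_h=m_{\Xi'}B'+\sum E_h\ \geq\ m_{\Xi'}B',
\end{equation}
with equality only if all of them are $\Xi'^0$. By assumption 3, binding does
not lower the energy of a dilute $\Xi'^0$ gas. This gas is thus the ground
state. Moreover $\Xi'^0$ and its antiparticle are the lightest states with
$F'=0$ and odd dark parity, so they are stable.

The ground state is reached quickly. A reaction with cross section $\sigma$ on
targets of density $\eta s$ has a rate
\begin{equation}\label{rate}
\frac{\Gamma}{H}=0.26\sqrt{g_*}\,\eta M_{Pl}T\langle\sigma v\rangle
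\simeq10^8\left(\frac{T}{10\text{ MeV}}\right)
\left(\frac{\langle\sigma v\rangle}{1\text{ mb}}\right),
\end{equation}
where $T$ is the visible temperature. Mirror antibaryons are therefore removed
exponentially.

Hadrons with $F'>0$ and $F'<0$ carry equal and opposite total charge, and they
destroy each other through exothermic strong reactions:
\begin{gather*}
\Omega+(\Lambda,\Sigma)\to\Xi\Xi,\qquad \Omega+(p,n)\to\Lambda\Xi,\qquad
\Omega K\to\Xi\pi,\\
\bar K+(\Lambda,\Sigma)\to\Xi\pi,\qquad \bar K+(p,n)\to\Lambda\pi,\qquad
\bar KK\to\pi\pi .
\end{gather*}
We show below that $T'\lesssim1$ MeV when $T=10$ MeV, so the inverse reactions
have stopped by then. The surviving fraction is of order $H/\Gamma$, which is
below $10^{-6}$ for hadronic cross sections.

Finally, $\Xi'^-\to\Xi'^0e'\bar\nu'$ conserves $F'$. Its rate is of order
$G_F^2\Delta m^5/60\pi^3$ with $\Delta m\simeq7$ MeV, a lifetime below one
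second. Mirror pions and muons decay, and mirror electrons and positrons
annihilate. What remains is $\Xi'^0$ with $n_{dm}=n_X$, and a little mirror
radiation.

The mean mass per baryon of the primordial hydrogen and helium is
$\bar m=937.1$ MeV. Combining (\ref{mass}) and (\ref{bf}) gives our main
result,
\begin{equation}\label{main}
\boxed{\ \frac{\Omega_{dm}}{\Omega_b}
=\frac{m_{\Xi^0}+(\sigma_s-\sigma_d)\ln|V_{ud}|}
{\bar m\,\left[B_f-C(B_f-L_f)+C_YY_f\right]}
=\frac{1.394}{b_f}\ }
\end{equation}
Only SM quantities appear on the right. The five cases are listed in
Table~\ref{tab}.

\begin{table}[htb]
\centering
\begin{tabular}{lcccc}
\hline
$f$ & $(B_f,L_f,Y_f)$ & $b_f$ (free, $x=0$) & $b_f$ from (\ref{Cnum}) &
$\Omega_{dm}/\Omega_b$\\
\hline
$\ell$ & $(0,1,-1/2)$ & $25/79$ & $0.2996$ & $4.65\pm0.10$\\
$e_R$ & $(0,1,-1)$ & $22/79$ & $0.2674$ & $5.21\pm0.14$\\
$u_R$ & $(1/3,0,2/3)$ & $21/79$ & $0.2657$ & $5.25\pm0.07$\\
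$Q$ & $(1/3,0,1/6)$ & $18/79$ & $0.2335$ & $5.97\pm0.06$\\
$d_R$ & $(1/3,0,-1/3)$ & $15/79$ & $0.2013$ & $6.93\pm0.11$\\
\hline
\end{tabular}
\caption{The density ratio for each messenger. The errors are our estimates of
uncalculated corrections to the sphaleron conversion.}
\label{tab}
\end{table}

All five values are within $30\%$ of (\ref{ratio}). The $e_R$ case, which is
leptogenesis in the strict sense, and the $u_R$ case, which has a coloured
messenger as in \cite{clt}, differ from it by $1.0$ and $1.2$ times the
combined error. Both are closer still to the value from \cite{act}.

\subsection{Summary of constraints}

The new parameters need only satisfy inequalities for (\ref{main}) to hold. We
check them at the point
\begin{gather*}
M_X=2\text{ TeV},\qquad m_\psi=1.5\text{ TeV},\qquad M_S=M_D=10\text{ TeV},\\
\lambda\sim\bar\lambda\sim0.05,\qquad y_D=0.06 .
\end{gather*}

First, the messenger must outlive the sphalerons, which stop at
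$t\simeq1.4\times10^{-11}$ s, and decay before nucleosynthesis. Its width is
$\Gamma_X=y^2M_X(1-m_\psi^2/M_X^2)^2/16\pi$, with $y^2=\sum_a|y_a|^2$. It is
enough that
\begin{equation}\label{window}
10^{-8}\text{ s}\lesssim\tau_X\lesssim10^{-3}\text{ s},
\qquad\text{or}\qquad 10^{-11}\lesssim y\lesssim3\times10^{-9}.
\end{equation}
At most about $0.1\%$ of the messengers then decay too early, and the decay
temperature $T_d$ exceeds 25 MeV.

Second, $X$ must be the only heavy particle holding charge at $T_B$. The fields
$D$ and $S$ decay promptly. For $\psi$,
\[
\Gamma_\psi\sim\frac{\lambda^2\bar\lambda^2m_\psi^5}{512\pi^3M_S^4}
\simeq3\times10^{-10}\text{ GeV},
\]
about a hundred times the expansion rate at $T=m_\psi$. It stays in
equilibrium, and its Boltzmann-suppressed contribution to $\chi_{BB}$ at $T_B$
is about $10^{-3}$.

Third, the mirror sector must stay cold. Decays of thermal messengers, with
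$g_X=2g_f$ states, deposit a fraction
\[
\frac{\rho'}{\rho}\lesssim\int dt\,\frac{M_X\Gamma_Xn_X^{eq}}{\rho}
\simeq3.6\,\frac{g_X}{g_*}\,\frac{\Gamma_X}{H(M_X)}<10^{-5}
\]
of the energy. The messengers then annihilate. The least favourable case is
$f=e_R$, with $\sigma v\simeq2\pi\alpha_Y^2/M_X^2$. The first expression in
(\ref{rate}) gives $\Gamma/H\sim10^2$ at $T=M_X/25$, so only the asymmetry
survives \cite{gsv}. Its decay adds
\[
\rho'/\rho\lesssim4M_X\eta/(3T_d)\lesssim4\times10^{-5}.
\]
Hence $T'\lesssim0.1\,T$ and $\Delta N_{\rm eff}\lesssim10^{-3}$.

Fourth, flavour violation must be small. Mixing with $D$ induces a $Z\bar sd$
coupling of relative size $|V_{ud}V_{us}|m_D^2/M_D^2\simeq2\times10^{-7}$, more
than ten times below the SM penguin. Box diagrams with $S$ have coefficients of
order $\lambda^4/(64\pi^2M_S^2)\simeq(10^5\text{ TeV})^{-2}$. In kaon mixing
they must violate $F$, and are further suppressed by two mixing angles.

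Last, $\Xi'$ must not oscillate into its antiparticle. The $N_i$ induce a
Majorana mass for $\psi'$ of order $(h_2y/16\pi^2)^2M_2$, up to logarithms. The
$\psi'$--$\Xi'$ mixing angle is of order
$\lambda\bar\lambda\,(0.01\text{ GeV}^3)/(M_S^2m_\psi)\sim10^{-16}$. The
$\Xi'$ Majorana mass is the former times the square of the latter. It is below
$10^{-43}$ GeV, less than the present expansion rate.

In \cite{clt} the dark matter is self-conjugate, so surviving antimessengers
and thermal production both add to its density. Three of the four constraints
found there arise for this reason. Here such contributions carry no net $B'$
and annihilate. They affect $\Delta N_{\rm eff}$ but not $R$.

\section{Observational implications}

The self-interaction of this dark matter is a QCD observable. At halo
velocities two $\Xi'^0$ scatter in the ${}^1S_0$ channel, which has statistical
weight $1/4$. In terms of the scattering length $a_{\Xi\Xi}$,
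\begin{equation}
\frac{\sigma}{m}=\frac{2\pi a_{\Xi\Xi}^2}{m_{\Xi'}}
=0.027\left(\frac{a_{\Xi\Xi}}{\text{fm}}\right)^2\text{cm}^2/\text{g}.
\end{equation}
The mirror magnetic moment adds an amplitude of only about $10^{-3}$ fm.

A chiral effective theory fit to HAL QCD lattice data at $m_\pi=146$ MeV gives
$a_{\Xi\Xi}=-0.46$ fm and no bound state \cite{liu}. This is far from
resonance, so we expect the small shifts (\ref{qmass}) to matter little. It
corresponds to $\sigma/m\simeq0.006$ cm$^2$/g. The cluster lensing limit of
$0.13$ cm$^2$/g \cite{andrade} requires $|a_{\Xi\Xi}|<2.2$ fm. Some older
potentials not fitted to lattice data, also listed in \cite{liu}, exceed this
value and predict a bound state. A precise lattice or femtoscopic determination
of $a_{\Xi\Xi}$ is therefore a test that the model could fail.

A detection of dark radiation, or of a dominant dark matter particle with a
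mass other than $1.31$ GeV, would also contradict the scenario described here.
At colliders the messenger has $c\tau\gtrsim3$ m and would appear as a heavy
charged track, although its mass is not predicted. As in \cite{clt}, we expect
no signal in direct or indirect searches.

\section{Conclusion}

We have completed the messenger scenario of \cite{clt} with a calculation of
the dark matter mass. In a mirror sector without Cabibbo mixing, baryon number
delivered by a flavour-neutral messenger ends up in the mirror $\Xi^0$. Its
mass is given by (\ref{mass}) and its abundance relative to baryons by
(\ref{main}). No continuous parameter is adjusted in either.

The discrete choices were, however, made with the measured ratio in view. There
are five messengers, and $F$ could have singled out another generation. The
second would lead to a mirror $\Lambda$ and ratios about $15\%$ lower, and the
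third to a mirror $\Lambda_b$ and ratios about four times higher. The close
agreement of two entries in Table~\ref{tab} should be weighed accordingly. We
have also not explained the origin of the soft term (\ref{soft}) or the
smallness of $y$, although both are stable under radiative corrections.

The dominant error in (\ref{main}) lies in SM thermodynamics. Extending the
calculation of \cite{benso} to a plasma with net hypercharge would reduce it,
and would test the values $5.25$ and $5.21$ at the precision of the
cosmological data.

\end{document}
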